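\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}
\newcommand{\s}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dd}{\,{\rm d}}

\title[log-HLS under higher moment constraints]{The log-HLS inequality under moment constraints of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact range of parameters for which the logarithmic Hardy--Littlewood--Sobolev functional on $\s^n$ is bounded from below on densities whose moments vanish up to order $m$. The threshold is the reciprocal of the Delsarte--Goethals--Seidel number, and it belongs to the range. In general it differs from the Chang--Hang threshold for the Onofri inequality. For $n\ge10^4$ and $m\ge100\sqrt n$ we prove that the infimum is zero down to the threshold, with the uniform density as the only minimizer. On $\s^2$ we prove this, for every $m\ge2$, down to $9/4$ times the threshold.
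\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and let ${\rm d}\omega$ be the rotation invariant probability measure on $\s^n$. Put $G(\omega,\eta)=-n\ln|\omega-\eta|+c_n$, where $c_n$ is chosen so that $G$ has mean zero. For a probability density $\rho$ of finite entropy we set
\[
\Hh(\rho)=\int_{\s^n}\rho\ln\rho\dd\omega,\qquad
\E(\rho)=\iint G(\omega,\eta)(\rho(\omega)-1)(\rho(\eta)-1)\dd\omega\dd\eta,
\]
and $\F_\alpha=\Hh-\frac1\alpha\E$ for $\alpha>0$. The logarithmic Hardy--Littlewood--Sobolev (log-HLS) inequality of Carlen--Loss \cite{CL} and Beckner \cite{Be} says that $\F_1\ge0$. Its dual is the Onofri--Beckner inequality $J_1\ge0$, where
\[
J_\alpha(u)=\frac{\alpha n}{2(n-1)!}\int_{\s^n}uP_nu\dd\omega+n\int_{\s^n}u\dd\omega-\ln\int_{\s^n}e^{nu}\dd\omega
\]
and $P_n$ multiplies spherical harmonics of degree $\ell\ge1$ by $\Gamma(\ell+n)/\Gamma(\ell)$ and annihilates constants.

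Both inequalities improve under moment constraints. Let $\Gamma_0^m$ be the set of probability densities of finite entropy that are orthogonal to all spherical harmonics of degrees $1,\dots,m$. We call $u\in H^{n/2}(\s^n)$ \emph{$m$-balanced} if $e^{nu}/\int e^{nu}\in\Gamma_0^m$.

The case $m=1$ is well understood. The inequality $J_{1/2}\ge0$ for $1$-balanced functions was proved on $\s^2$ by Gui and Moradifam \cite{GM}, and for $n\ge3$ by Gui, Li, Wei and Ye \cite{GLWY}. The main theorem of Ghosh, Karmakar, Sinha and Verma \cite[Theorem 1.1]{GKSV} is the dual statement on $\s^2$: for $\alpha\ge\frac12$ the infimum of $\F_\alpha$ over $\Gamma_0^1$ is zero, and $\rho\equiv1$ is the only minimizer. They report that Andreasson, Berman and Svensson found this independently.

For $m\ge2$, sharp inequalities with no additive constant are known on the circle (Widom \cite{Wi}), and on the CR sphere under holomorphic moment constraints (Li and Sun \cite{LS}). On $\s^2$, let $N_m$ be the least number of nodes in a positive cubature formula of degree $m$. Chang and Hang \cite{CH} showed that $1/N_m$ is the threshold for $J_\alpha$ to be bounded from below on $m$-balanced functions, and Zhou and Zou \cite{ZZ} included the endpoint. For the log-HLS functional on $\s^2$, \cite[Theorem 1.3]{GKSV} gives a lower bound on $\Gamma_0^m$ when $\alpha>(\lfloor m/2\rfloor+1)^{-2}$, and leaves the optimal range open.

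We determine this range in every dimension. Define
\[
D=D_{n,m}=\binom{n+\lfloor m/2\rfloor}{n}+\binom{n+\lceil m/2\rceil-1}{n}.
\]
Thus $D_{n,1}=2$, $D_{n,2}=n+2$ and $D_{2,m}=\lfloor (m+2)^2/4\rfloor$.

\begin{Th}\label{main1}
Let $n,m\ge2$. Then $\F_\alpha$ is bounded from below on $\Gamma_0^m$ if and only if $\alpha\ge1/D_{n,m}$. In this range $\F_\alpha\ge-C_n$, where $C_n$ does not depend on $m$.
\end{Th}

On $\s^2$ this lowers the threshold of \cite{GKSV} for odd $m$. For even $m$ it shows that their threshold is optimal and that it is admissible.

The number $D$ is the lower bound of Delsarte, Goethals and Seidel \cite{DGS} for the size of a spherical $m$-design, and a design with exactly $D$ points is called \emph{tight}. Every weight of a positive cubature formula of degree $m$ is at most $1/D$ (see \eqref{markov}). Hence $N_m\ge D_{2,m}$, with equality exactly when a tight design exists. On $\s^2$ this happens only for $m=1,2,3,5$ \cite{DGS,BD1,BD2}. For all other $m$, the constrained log-HLS and Onofri inequalities therefore have different thresholds.

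The full analogue of \cite[Theorem 1.1]{GKSV} would say that the infimum is zero at the threshold. We prove this in high dimensions.

\begin{Th}\label{main2}
Let $n\ge10^4$ and $m\ge100\sqrt n$. For every $\alpha\ge1/D_{n,m}$ we have $\inf_{\Gamma_0^m}\F_\alpha=0$, and $\rho\equiv1$ is the only minimizer.
\end{Th}

We have not optimized the numerical constants. On the two-sphere we reach the threshold up to a fixed factor.

\begin{Th}\label{main3}
Let $n=2$ and $m\ge2$. For every $\alpha\ge 9/(4D_{2,m})$ we have $\inf_{\Gamma_0^m}\F_\alpha=0$, and $\rho\equiv1$ is the only minimizer.
\end{Th}

\begin{Cor}\label{cor}
For $n,m,\alpha$ as in Theorem \ref{main2} or Theorem \ref{main3}, $J_\alpha(u)\ge0$ for every $m$-balanced $u$.
\end{Cor}

On $\s^2$ the corollary was known for $\alpha\ge\frac12$ by \cite{GM}, and for $\alpha\ge\frac2{m+2}$ as a consequence of Berman's inequality for Toeplitz determinants \cite{Ber}. Our range is larger than both for every $m\ge3$, and its endpoint has the optimal order $m^{-2}$.

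We expect the conclusion of Theorem \ref{main2} to hold for all $n,m\ge2$, but we have not proved it. In particular, on $\s^2$ the value of the infimum remains open for $1/D\le\alpha<\min\{\frac12,\frac9{4D}\}$. Our last result says when concentration can occur at the threshold.

\begin{Th}\label{main4}
Let $n,m\ge2$. The entropy is bounded on every set $\{\rho\in\Gamma_0^m:\F_{1/D}(\rho)\le C\}$ if and only if $\s^n$ carries no tight $m$-design.
\end{Th}

The proofs use the polynomial of \cite{DGS}, which also appears in \cite{GKSV} for even $m$ and in \cite{ZZ} for $m\le3$. We divide the logarithmic kernel by this polynomial, in the manner of the interpolation arguments of Cohn and Kumar \cite{CK}. We then cut the quotient at a height that depends on the level of the density, an idea in the spirit of Cwikel \cite{Cw} and Rumin \cite{Ru}.

Section \ref{green} contains the factorization of the kernel and the proof of Corollary \ref{cor}. Section \ref{level} contains the level set estimate. Theorems \ref{main1} and \ref{main4} are proved in Section \ref{optimal}, Theorem \ref{main2} in Section \ref{high}, and Theorem \ref{main3} in Section \ref{two}.

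\section{The Green's function under moment constraints}\label{green}

From now on $m\ge2$. We write $f=\rho-1$ and $h(t)=t\ln t-t+1$, so that $\Hh(\rho)=\int h(\rho)$. The component of degree $\ell$ of $f$ is $f_\ell$, and $\|\cdot\|$ is the $L^2$ norm.

All kernels are functions of $z=z(\omega,\eta)=|\omega-\eta|^2/4\in[0,1]$. We put $K\star\varphi(\omega)=\int K(z(\omega,\eta))\varphi(\eta)\dd\eta$ and write $\int K$ for the constant $K\star1$. For fixed $\omega$, the law of $z$ is
\[
{\rm d}\nu=\frac{\Gamma(n)}{\Gamma(n/2)^2}\,(z(1-z))^{\frac n2-1}\dd z .
\]
The duplication formula for the Gamma function gives
\begin{equation}\label{cap}
\nu([0,r])\le2^{n-1}r^{n/2}\qquad(r>0).
\end{equation}

\subsection{Eigenvalues}
By the Funk--Hecke formula, the kernel $z^s$, $s>-n/2$, multiplies harmonics of degree $\ell$ by
\[
\frac{\Gamma(n)\Gamma(\frac n2+s)}{\Gamma(\frac n2)\Gamma(\ell+n+s)}\,(-s)(1-s)\cdots(\ell-1-s).
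\]
Differentiating at $s=0$ and at $s=1$, we obtain the eigenvalues
\begin{equation}\label{eigen}
\gamma_\ell=\frac{n!\,\Gamma(\ell)}{2\,\Gamma(\ell+n)}\ \text{ of }G\ (\ell\ge1),\qquad
\frac{\gamma_\ell}{(\ell-1)(\ell+n)}\ \text{ of }z\ln z\ (\ell\ge2).
\end{equation}
Thus $\E(\rho)=\sum_{\ell\geq1}\gamma_\ell\|f_\ell\|^2\ge0$, and $\F_\alpha$ is nondecreasing in $\alpha$.

For $\rho=e^{nu}/\int e^{nu}$ we have $\ln\int e^{nu}=n\int\rho u-\Hh(\rho)$. Therefore
\[
J_\alpha(u)-\F_\alpha(\rho)=\sum_{\ell\ge1}\frac{\gamma_\ell}{\alpha}\Big\|f_\ell-\frac{\alpha n}{2\gamma_\ell}u_\ell\Big\|^2\ge0,
\]
and Corollary \ref{cor} follows from Theorems \ref{main2} and \ref{main3}.

\subsection{The extremal polynomial}
Write $m=2k+\iota$ with $\iota\in\{0,1\}$, and set
\[
Q(z)={}_2F_1\big(-k,k+n+\iota;\tfrac n2+1;z\big),\qquad w(z)=(1-z)^\iota Q(z)^2 .
\]
Here $Q$ is the Jacobi polynomial $P_k^{(n/2,\,n/2-1+\iota)}(1-2z)$, normalized by $Q(0)=1$. We use the following classical facts.
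\begin{itemize}
\item[(a)] The zeros of $Q$ lie in $(0,1)$, and $0\le w\le1$ on $[0,1]$ \cite[Theorems 3.3.1 and 7.32.1]{Sz}.
\item[(b)] $\int w\dd\nu=1/D$ \cite[Theorems 5.11 and 5.12]{DGS}.
\item[(c)] The point $0$ and the zeros of $w$ are the nodes of a quadrature rule for $\nu$ that has positive weights and is exact in degree $m$. This is the Gauss--Radau rule if $\iota=0$ and the Gauss--Lobatto rule if $\iota=1$. By (b), its weight at $0$ is $1/D$.
\end{itemize}
Put $W=Dw$. Since $\deg W=m$,
\begin{equation}\label{markov}
W\ge0,\qquad W(0)=D,\qquad W\star\rho=W\star1=1\quad\text{for }\rho\in\Gamma_0^m .
\end{equation}
The same identity holds for probability measures whose moments agree with those of ${\rm d}\omega$ up to order $m$. The atoms of such a measure therefore have mass at most $1/D$.

We shall also need
\begin{equation}\label{B}
B:=-w'(0)=\iota+\frac{4k(k+n+\iota)}{n+2}\ \ge\ \frac{m(m+n+1)}{n+2}.
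\end{equation}
When $n=2$, $B=D-1$.

In the variable $\xi=Bz/2$ we have $w=\prod_{j=1}^m(1-a_j\xi)$ with $a_j>0$ and $\sum a_j=2$. Each $a_j$ is at most $1$: every zero of $w$ is double except possibly $z=1$, and that zero gives $a_j=2/B\le1$. Bernoulli's inequality $1-a_j\xi\ge(1-\xi)^{a_j}$ now gives
\begin{equation}\label{bern}
w\ge(1-\xi)^2\qquad\text{for }-\infty<\xi\le1 .
\end{equation}

\subsection{A factorization}
Define
\[
g(z)=\frac n2\int_0^\infty\frac{{\rm d}s}{(z+s)\,w(-s)},\qquad
\bar g(\xi)=\int_0^\infty\frac{{\rm d}s}{(\xi+s)(1+s)^2}=\frac{\xi-1-\ln\xi}{(1-\xi)^2}.
\]
Both functions are positive and decreasing.

\begin{Lem}\label{factor}
The function $-\frac n2\ln z-w(z)g(z)$ is a polynomial of degree at most $m-1$. Consequently, for $\rho\in\Gamma_0^m$,
\begin{equation}\label{energy}
D\,G\star f=(Wg)\star f,\qquad D\,\E(\rho)=\langle f,(Wg)\star f\rangle .
\end{equation}
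Moreover, $\frac n2\bar g(Bz/2)-g(z)$ is nonnegative and nonincreasing, and $zg(z)\le n/B$.
\end{Lem}

\begin{proof}
For $s\ge0$, the function
\[
\frac1{z+s}-\frac{w(z)}{(z+s)w(-s)}=\frac{w(-s)-w(z)}{(z+s)w(-s)}
\]
is a polynomial in $z$ of degree at most $m-1$. Integrate over $0\le s\le R$, subtract $\ln R$ and let $R\to\infty$. A pointwise limit of polynomials of degree at most $m-1$ is again such a polynomial, which proves the first claim. Polynomial kernels of degree at most $m$ annihilate $f$, so \eqref{energy} follows. The last two claims follow from the integral formulas and the bound $w(-s)\ge(1+Bs/2)^2$ in \eqref{bern}.
\end{proof}

\begin{Lem}\label{tail}
Let $M=\min\{m,n\}$ and $A>0$. For every $\lambda\ge0$,
\[
\int W(g-A-\lambda)_+\le\delta_Ae^{-\lambda},\qquad\text{where }\ \delta_A=\Big(\frac{240}{M(1-e^{-2A/n})}\Big)^{n/2}.
\]
\end{Lem}

\begin{proof}
The density $(1+s)^{-2}$ is at most $1$ and has total mass $1$, so
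\[
\bar g(\xi)\le\int_0^1\frac{{\rm d}s}{\xi+s}=\ln(1+1/\xi).
\]
Thus $g(z)>\tau$ forces $z<2B^{-1}(e^{2\tau/n}-1)^{-1}$. By \eqref{cap} and $W\le D$,
\[
\int W\mathbf 1_{\{g>\tau\}}\le\frac D2\Big(\frac8{B(1-e^{-2\tau/n})}\Big)^{n/2}e^{-\tau}.
\]
We have $D/2\le\binom{n+m}n\le(e(n+m)/n)^n$, and $B\ge m(m+n)/(2n)$ by \eqref{B}. Since $16e^2(\frac1n+\frac1m)\le240/M$, the right side is at most $\delta_Ae^{-\tau}$ for $\tau\ge A$. Now integrate over $\tau>A+\lambda$.
\end{proof}

\section{A level set estimate}\label{level}

Let $R(x)=x$ for $0\le x\le1$ and $R(x)=2-x^{-1/2}$ for $x\ge1$. For $\delta>0$ and $t\ge0$ define
\[
\Phi_\delta(t)=\int_0^t\big[\ln_+(2\delta s)+R(2\delta s)\big]\dd s .
\]
Then
\begin{equation}\label{Phi}
\Phi_\delta(t)=\delta t^2\ \text{ if }2\delta t\le1,\qquad \Phi_\delta(t)\le t\big(\ln_+(2\delta t)+2\big)\ \text{ for all }t .
\end{equation}

\begin{Lem}\label{key}
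Let $V,K\ge0$ be kernels such that $\int V(K-\lambda)_+\le\delta e^{-\lambda}$ for all $\lambda\ge0$. Then for every measurable $\varphi\ge0$,
\begin{equation}\label{key1}
\langle\varphi,(VK)\star\varphi\rangle\le\int_{\s^n}\int_0^{\varphi(\omega)}\big[(V\star\varphi)(\omega)\ln_+(2\delta t)+R(2\delta t)\big]\dd t\dd\omega .
\end{equation}
In particular, if $V=W$ and $\rho\in\Gamma_0^m$, then
\begin{equation}\label{key2}
\langle f,(WK)\star f\rangle\le\int_{\s^n}\Phi_\delta(|f|)\dd\omega .
\end{equation}
\end{Lem}

\begin{proof}
Let $\chi_t$ be the indicator function of $\{\varphi>t\}$, and let $\lambda_t=\frac12\ln_+(2\delta t)$. We have
\[
\langle\varphi,(VK)\star\varphi\rangle=\int_0^\infty\!\!\int_0^\infty\langle\chi_t,(VK)\star\chi_s\rangle\dd s\dd t .
\]
For each pair $(s,t)$ we use
\[
K\le\lambda_s+\lambda_t+(K-\lambda_s-\lambda_t)_+ .
\]
By symmetry, the terms $\lambda_s+\lambda_t$ contribute $2\int_0^\infty\lambda_t\langle\chi_t,V\star\varphi\rangle\dd t$. This is the first term in \eqref{key1}.

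For the remaining term we restrict to $s\le t$ by symmetry, and bound $\chi_s$ by $1$. Its contribution is then at most
\[
\int_0^\infty\Big(\int_{\s^n}\chi_t\Big)\,2\delta e^{-\lambda_t}\int_0^te^{-\lambda_s}\dd s\dd t=\int_0^\infty\Big(\int_{\s^n}\chi_t\Big)R(2\delta t)\dd t .
\]
This proves \eqref{key1}.

For \eqref{key2}, write $f=f_+-f_-$ and discard the cross term, which is nonpositive. Since $f_+\le\rho$ and $f_-\le1$, \eqref{markov} gives $W\star f_\pm\le1$. Now apply \eqref{key1} to $f_+$ and to $f_-$.
\end{proof}

\section{The optimal range: Theorems \ref{main1} and \ref{main4}}\label{optimal}

Let $\theta_r$ denote the multiple of the kernel $\mathbf 1_{\{z<r\}}$ with $\int\theta_r=1$. Its height is comparable to $r^{-n/2}$.

\begin{proof}[Proof of Theorem \ref{main1}]
{\bf The lower bound.} Write $g=K+\min\{g,n\}$ with $K=(g-n)_+$. By \eqref{markov} we have $|(W\min\{g,n\})\star f|\le n$, and $\int|f|\le2$. Lemma \ref{tail} shows that Lemma \ref{key} applies to $K$ with $\delta=140^{n/2}$. By \eqref{energy}, \eqref{key2} and \eqref{Phi},
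\[
D\E(\rho)\le2n+\int|f|\big(\ln_+|f|+\ln(2\delta)+2\big).
\]
Since $|f|\ln_+|f|\le\rho\ln_+\rho\le\rho\ln\rho+1$, we obtain $D\E(\rho)\le\Hh(\rho)+C_n$.

\medskip\noindent
{\bf Optimality.} Let $\alpha<1/D$, and choose $\varepsilon\in(0,1)$ so that $\kappa=(1-\varepsilon)/D>\alpha$. Fix a pole $\omega_0$. Spread each weight of the rule in (c) uniformly over the corresponding level set of $z(\omega_0,\cdot)$. This gives a probability measure $D^{-1}\delta_{\omega_0}+\mu'$. Averaging over the rotations that fix $\omega_0$, we see that it has the same moments as ${\rm d}\omega$ up to order $m$.

For $r\le r_0$ put
\[
\rho_r=\kappa\,\theta_r\star\delta_{\omega_0}+(1-\varepsilon)\,\theta_{r_0}\star\mu'+\varepsilon-q_r,
\]
where $q_r$ is the projection of the sum of the first two terms onto the harmonics of degrees $1,\dots,m$. As $r_0\to0$, $q_r\to0$ uniformly. Fix $r_0$ so small that $|q_r|\le\varepsilon$ for all $r\le r_0$. Then $\rho_r\in\Gamma_0^m$ and
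\[
\kappa\,\theta_r\star\delta_{\omega_0}\le\rho_r\le\kappa\,\theta_r\star\delta_{\omega_0}+C,
\]
with $C$ independent of $r$. Hence $\Hh(\rho_r)\le\kappa\frac n2\ln\frac1r+O(1)$.

The kernel $G$ is bounded from below, and $z\le4r$ for any two points of the cap. Hence $\E(\rho_r)\ge\kappa^2\frac n2\ln\frac1r-O(1)$. Since $\kappa>\alpha$, we conclude that $\F_\alpha(\rho_r)\to-\infty$ as $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Suppose that $\mu$ is the uniform probability measure on a tight $m$-design. Then $\rho_r=\theta_r\star\mu\in\Gamma_0^m$. As above, $\Hh(\rho_r)=\frac n2\ln\frac1r+O(1)$ and $D\E(\rho_r)\ge\frac n2\ln\frac1r-O(1)$. So $\F_{1/D}(\rho_r)$ is bounded from above while the entropy tends to infinity.

Conversely, let $\rho_j\in\Gamma_0^m$ satisfy $\F_{1/D}(\rho_j)\le C$ and $\Hh(\rho_j)\to\infty$. We may assume that $\rho_j\dd\omega\rightharpoonup\mu$. Then $\mu$ has the same moments as ${\rm d}\omega$ up to order $m$, and $W\star\mu=1$.

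\medskip\noindent
{\bf Step 1.} Let $V_r$ be a continuous kernel with $0\le V_r\le W$, equal to $W$ on $[0,r]$ and to $0$ for $z\ge2r$. By \eqref{markov} and \eqref{energy},
\[
D\E(\rho_j)\le\langle\rho_j,(Wg)\star\rho_j\rangle\le g(r)+\langle\rho_j,(V_rg)\star\rho_j\rangle .
\]
By Lemma \ref{tail}, the estimate \eqref{key1} applies to $V=V_r$ and $K=g$ with some finite $\delta$. It gives
\[
\int(1-V_r\star\rho_j)\,\rho_j\ln_+\rho_j\le C_r ,
\]
and the integrand is nonnegative.

Now $V_r\star\rho_j\to V_r\star\mu$ uniformly as $j\to\infty$, and $V_r\star\mu(\omega)\to D\mu(\{\omega\})$ as $r\to0$. So every point with $\mu(\{\omega\})<1/D$ has a neighbourhood on which the integrals of $\rho_j\ln_+\rho_j$ are bounded. On that neighbourhood $\mu$ is absolutely continuous.

\medskip\noindent
{\bf Step 2.} Since $\Hh(\rho_j)\to\infty$ and $\s^n$ is compact, some point $\omega_0$ has mass $1/D$. The identity $W\star\mu(\omega_0)=1$ then shows that $\mu$ is carried by the null set $\{\omega_0\}\cup\{w(z(\omega_0,\cdot))=0\}$. By Step 1, $\mu$ consists only of atoms of mass $1/D$. These atoms form a tight $m$-design.
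\end{proof}

\section{The sharp inequality in high dimensions: Theorem \ref{main2}}\label{high}

For $\rho\in\Gamma_0^m$, split $f=f^\flat+f^\sharp$, where $f^\flat=f\mathbf 1_{\{|f|\le1\}}$ and $f^\sharp=f\mathbf 1_{\{f>1\}}$. Put
\[
\N=\int\min\{f^2,|f|\}=\|f^\flat\|^2+\int f^\sharp .
\]
By \eqref{markov}, $W\star|f^\flat|\le1$ and $W\star f^\sharp\le1$.

We first bound the potential in $L^2$ by $\N$. A bound by the entropy would not suffice, because at the threshold the leading term of the entropy is needed in full elsewhere.

\begin{Lem}\label{Ltwo}
Let $n\ge3$, $M=\min\{m,n\}$ and $\rho\in\Gamma_0^m$. Then
\[
\|D\,G\star f\|^2\le6(n+2)\,2^{-M/2}\,\N .
\]
\end{Lem}

\begin{proof}
By Lemma \ref{factor}, $\frac n2z\ln z+zwg$ is a polynomial of degree at most $m$. Using \eqref{eigen} and $0\le zg\le n/B$, we get
\[
\frac n2\sum_{\ell>m}\frac{D\gamma_\ell\|f_\ell\|^2}{(\ell-1)(\ell+n)}=-\langle f,(Wzg)\star f\rangle\le\frac nB\langle|f|,W\star|f|\rangle\le\frac{3n}B\,\N .
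\]
The sequence $b_\ell=\gamma_\ell(\ell-1)(\ell+n)$ is nonincreasing for $\ell\ge2$. Indeed,
\[
\frac{b_{\ell+1}}{b_\ell}=\frac{\ell^2}{\ell-1}\cdot\frac{\ell+n+1}{(\ell+n)^2}\le\frac{\ell+2}{\ell+n-1}\le1 .
\]
Together with \eqref{B}, this gives
\[
\|D\,G\star f\|^2=\sum_{\ell>m}D^2\gamma_\ell^2\|f_\ell\|^2\le\frac{6Db_{m+1}}{B}\,\N\le6(n+2)D\gamma_{m+1}\,\N .
\]
Finally, $D\le2\binom{n+k}n$ and $\gamma_{m+1}=\frac12\binom{n+m}n^{-1}$, so
\[
D\gamma_{m+1}\le\prod_{j=k+1}^m\frac j{n+j}\le\Big(1+\frac nm\Big)^{-m/2}\le2^{-M/2}.
\]
The last step holds because $(1+n/x)^x$ is increasing in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The hypotheses give $M\ge100\sqrt n\ge10^4$. Set
\[
A=\frac{1000\,n}M\le\frac M{10},\qquad\varepsilon=e^{-M/4},\qquad S=\varepsilon^{-1/2}=e^{M/8}.
\]
Let $K=(g-A)_+$ and $\psi=(W\min\{g,A\})\star f$. By \eqref{markov} and \eqref{energy},
\begin{equation}\label{split}
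|\psi|\le A,\qquad \psi=D\,G\star f-(WK)\star f,\qquad D\E(\rho)=\langle f,(WK)\star f\rangle+\langle f,\psi\rangle .
\end{equation}

\medskip\noindent
{\bf Step 1: the singular part.} Since $2A/n\le1$, we have $1-e^{-2A/n}\ge1000/M$. So Lemma \ref{tail} gives
\begin{equation}\label{small}
\int W(K-\lambda)_+\le2^{-n}e^{-\lambda}\qquad(\lambda\ge0).
\end{equation}
As $2^{-n}\le\varepsilon$, \eqref{key2} yields $\langle f,(WK)\star f\rangle\le\int\Phi_\varepsilon(|f|)$.

\medskip\noindent
{\bf Step 2: the bounded part.} By \eqref{small},
\[
\int WK\le2^{-n},\qquad \int WK^2=2\int_0^\infty\!\!\int W(K-\lambda)_+\dd\lambda\le2^{1-n}.
\]
The first bound gives $\|(WK)\star f^\flat\|\le2^{-n}\|f^\flat\|$. By the Cauchy--Schwarz inequality and $W\star f^\sharp\le1$, we have $((WK)\star f^\sharp)^2\le(WK^2)\star f^\sharp$. So the second bound gives $\|(WK)\star f^\sharp\|^2\le2^{1-n}\int f^\sharp$. Hence $\|(WK)\star f\|^2\le4\cdot2^{-n}\N$.

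From \eqref{split} and Lemma \ref{Ltwo}, and because $n\le M^2$ and $M\ge10^4$,
\[
\|\psi\|^2\le\big(12(n+2)2^{-M/2}+8\cdot2^{-n}\big)\N\le\varepsilon\,\N .
\]
Since $\int_{\{f\le S\}}f^2\le S\N$, we conclude that
\[
\langle f,\psi\rangle\le\sqrt{S\N}\sqrt{\varepsilon\N}+A\int_{\{f>S\}}f=\varepsilon^{1/4}\N+A\int_{\{f>S\}}f .
\]

\medskip\noindent
{\bf Step 3: comparison with the entropy.} We have shown that $D\E(\rho)\le\int\Psi(f)$, where
\[
\Psi(t)=\Phi_\varepsilon(|t|)+\varepsilon^{1/4}\min\{t^2,|t|\}+At\,\mathbf 1_{\{t>S\}}\qquad(t\ge-1).
\]
Note that $2\varepsilon S\le1$. If $0<|t|\le S$, then by \eqref{Phi},
\[
\Psi(t)\le(\varepsilon^{1/2}+\varepsilon^{1/4})\min\{t^2,|t|\}<\tfrac13\min\{t^2,|t|\}\le h(1+t).
\]
The last inequality follows from $h(1+t)\ge t^2/2-t^3/6$ when $|t|\le1$, and from convexity when $t\ge1$.

If $t>S$, we use \eqref{Phi} and $\ln S-A\ge M/40>4$ to get
\[
\Psi(t)\le t\big(\ln(t/S)+3+A\big)<t(\ln t-1)\le h(1+t).
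\]
Thus $D\E(\rho)<\Hh(\rho)$ unless $\rho\equiv1$. The theorem follows because $\F_\alpha$ is nondecreasing in $\alpha$.
\end{proof}

\section{The two-sphere: Theorem \ref{main3}}\label{two}

For $n=2$ the measure $\nu$ is Lebesgue measure on $[0,1]$. We regard all kernels as functions of $\xi=Bz/2$. Then
\[
\int WK=\kappa\int_0^{B/2}wK\dd\xi,\qquad \kappa=\frac{2D}{D-1}>2,\qquad \frac B2>1 .
\]

\begin{Lem}\label{const}
There is a number $c$ such that
\[
\int W(g-c-\lambda)_+\le\tfrac14e^{-\lambda}\quad(\lambda\ge0),\qquad\int W(c-g)_+\le0.72 .
\]
\end{Lem}

\begin{proof}
For $\tau>0$ let $\xi_\tau$ solve $\bar g(\xi_\tau)=\tau$, and put $L(\tau)=\int_0^\infty(\bar g-\tau)_+\dd\xi$. The integral formula for $\bar g$ shows that $-\xi\bar g'\le1$. Hence
\[
L(\tau)=\int_0^{\xi_\tau}(-\xi\bar g')\dd\xi\le\xi_\tau=-L'(\tau),
\]
so $e^\tau L(\tau)$ is nonincreasing.

A primitive of $\bar g$ is $-\xi\ln\xi/(1-\xi)$. For $\tau_0=\bar g(1/7)$ we therefore have
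\[
\tau_0=\tfrac{49}{36}\big(\ln7-\tfrac67\big)<1.483,\qquad L(\tau_0)=\tfrac16\ln7-\tfrac17\tau_0<0.113 .
\]
Let $\tau_1=\tau_0+\ln(\kappa/2)$ and $c=g(\xi_{\tau_1})$. By Lemma \ref{factor}, $\bar g-g$ is nonincreasing, so
\[
(g-c)_+\le(\bar g-\tau_1)_+,\qquad(c-g)_+\le(\tau_1-\bar g)_+ .
\]
Since $w\le1$,
\[
\int W(g-c-\lambda)_+\le\kappa L(\tau_1+\lambda)\le2L(\tau_0)e^{-\lambda}\le\tfrac14e^{-\lambda}.
\]

For the second bound we use $\int W=1$, \eqref{bern}, and the identity $\int_0^1(1-\xi)^2\bar g\dd\xi=\frac12$. They give
\begin{align*}
\int W(c-g)_+&\le\tau_1-\kappa\int_0^1(1-\xi)^2\min\{\bar g,\tau_1\}\dd\xi\le\tau_1-\frac\kappa2+\kappa L(\tau_1)\\
&\le\tau_0+\ln\frac\kappa2-\frac\kappa2+2L(\tau_0)\le\tau_0-1+2L(\tau_0)<0.72 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
{\bf Step 1.} Let $K_+=(g-c)_+$ and $K_-=(c-g)_+$. Since $W\star f=0$, \eqref{energy} and \eqref{key2} give
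\begin{align*}
D\E(\rho)&=\langle f,(WK_+)\star f\rangle-\langle f,(WK_-)\star f\rangle\\
&\le\int\Phi_{1/4}(|f|)+2\langle f_+,(WK_-)\star f_-\rangle .
\end{align*}
For $a\ge0$ and $0\le b\le1$, Young's inequality for $h$ reads $ab\le h(1-b)+e^{-a}-1+a$. We apply it with $a=\frac56f_+(\omega)$ and $b=f_-(\eta)$, and use $\int WK_-\le0.72$. This gives $D\E(\rho)\le\int\Psi(f)$, where
\[
\Psi(t)=\begin{cases}
\frac14t^2+1.728\,h(1+t),&-1\le t\le0,\\[2pt]
\Phi_{1/4}(t)+1.728\,\big(e^{-5t/6}-1+\tfrac56t\big),&t\ge0 .
\end{cases}
\]

\medskip\noindent
{\bf Step 2.} We claim that $\Psi(t)<\frac94h(1+t)$ for $t\ne0$. For $t<0$ this follows from $t^2\le2h(1+t)$. For $t>0$ both sides vanish at $0$, so it suffices to show that
\[
\Psi'(t)=\Phi_{1/4}'(t)+1.44\,(1-e^{-5t/6})<\tfrac94\ln(1+t).
\]

Let $0<t\le2$. Then $\Phi'_{1/4}(t)=t/2\le\ln(1+t)$. Also $\frac56e^{-5t/6}(1+t)\le e^{-1/6}$ for all $t\ge0$, so integration gives
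\[
1.44\,(1-e^{-5t/6})\le1.44\,e^{-1/6}\ln(1+t)<\tfrac54\ln(1+t).
\]
Adding the two bounds proves the claim in this range.

Let $t=2x$ with $x\ge1$. We use $1-x^{-1/2}\le\frac12\ln x$, $\frac94\ln3>2.47$ and $1+2x\ge3x^{2/3}$ to get
\[
\Psi'(t)\le\ln x+2-x^{-1/2}+1.44\le2.44+\tfrac32\ln x<\tfrac94\ln\big(3x^{2/3}\big)\le\tfrac94\ln(1+t).
\]
This proves the claim. Hence $D\E(\rho)<\frac94\Hh(\rho)$ for every $\rho\in\Gamma_0^m$ other than $\rho\equiv1$, and the theorem follows.
\end{proof}

\end{document}
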